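\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{\bf Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\mn}{\mathsf m}
\newcommand{\sd}{\mathsf s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lower tails for random tensors with general entries]
{Lower tail large deviations of the largest eigenvalue of random tensors with general entries}
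\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that the largest eigenvalue of a symmetric random tensor of order $p\ge3$, with i.i.d.\ sub-Gaussian entries, drops to a fraction $r<1$ of its typical value. The ground state energy and the free energy of the Ising $p$-spin model are treated at the same time. At speed $\binom Np$, the rate is the least relative entropy needed to reduce the standard deviation of one entry to $r$, under a constraint on its mean. We prove this for every $r$ when the entries are log-concave, and for $r$ near $1$ whenever they take at least three values. The rate is not universal: it vanishes quadratically at $r=1$, with a coefficient given by the third and fourth moments. For $\pm1$ entries and even $p$ it vanishes linearly, and we compute it for every $r$ at high temperature. The main tool is a comparison inequality that holds for arbitrarily dependent entries.
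\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The lower tail of an extreme eigenvalue is a collective event, and exact results on it usually rest on an explicit eigenvalue density. For invariant ensembles, the large deviation principle of Ben Arous and Guionnet \cite{BAG97} reduces it to an equilibrium problem with a hard wall. Dean and Majumdar \cite{DM06} solved that problem in the Gaussian case, and Wang and Zeng \cite{WZ26} have given a rigorous and unified treatment of $\beta$-ensembles and Coulomb gases. The Gaussian rate vanishes cubically at the spectral edge \cite{MS14}. For independent non-Gaussian entries no such density is available, and the exact results of \cite{GH20,CDG23} concern the upper tail.

In this paper we compute lower tail rates for tensors, where the entries may be non-Gaussian and there is no eigenvalue density to use. Fix $p\ge3$. Let $E$ be the set of $p$-element subsets of $\{1,\dots,N\}$ and put $D=|E|=\binom Np$. For $x\in\R^N$, let $x^E\in\R^E$ have coordinates $x_e=\prod_{i\in e}x_i$. For $T\in\R^E$, define
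\[
 H_T(x)=\sqrt{N/D}\;\,T\cdot x^E=\sqrt{N/D}\,\sum_{e\in E}T_ex_e .
\]
Throughout, $F=F_N$ is any one of the following convex functions of $T$:
\begin{align*}
 F(T)&=\frac1N\max_{|x|^2=N}H_T(x),\tag{S}\\
 F(T)&=\frac1N\max_{x\in\{\pm1\}^N}H_T(x),\tag{C}\\
 F(T)&=\frac1N\log\Big(2^{-N}\sum_{x\in\{\pm1\}^N}e^{\beta H_T(x)}\Big),\qquad \beta>0\text{ fixed}.\tag{F}
\end{align*}
Up to normalization, (S) is the largest eigenvalue of the symmetric tensor with entries $T_e$ and with zeros at repeated indices. Cases (C) and (F) are the ground state energy and the free energy of the Ising $p$-spin model. With $G$ a standard Gaussian vector in $\R^E$, the limit
\[
 P(s)=\lim_{N\to\infty}\E F(sG),\qquad s\ge0,
\]
is given by the Parisi formula \cite{Pan14,CS17}. In cases (S) and (C), $P(s)=sP(1)$.

Let $J=(J_e)_{e\in E}$ have i.i.d.\ entries with law $\mu$, where
\begin{equation}\label{eq:mu}
 \int x\,\dd\mu=0,\qquad\int x^2\dd\mu=1,\qquad\int e^{\delta x^2}\dd\mu<\infty\ \text{ for some }\delta>0 .
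\end{equation}
The typical value of $F(J)$ is $P(1)$, whatever $\mu$ is \cite{CH06,Cha05,SS24}. Our subject is
\[
 L_N(r)=-\frac1D\log\PP\big(F(J)\le P(r)\big),\qquad 0<r<1 .
\]
For Gaussian entries, upper deviations of the ground state have been studied in \cite{HS23,CGKLM26}. Chen, Lu and Sen \cite{CLS26} have recently studied universality of the annealed complexity, which lives at the same speed $N$. On the lower side, the strongest earlier result known to us is due to Huang and Sellke \cite{HS23}: for Gaussian spherical models without external field, the speed is at least $N^2$.

The proof has two steps.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Condition on the lower tail event and reveal the entries one at a time. Then $L_N(r)$ is the average relative entropy of the conditional laws of the entries.
\item However the entries depend on each other, $F$ cannot be lowered except by lowering their conditional standard deviations.
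\end{enumerate}
Step (I) is the chain rule for entropy; compare its use by Kozma and Samotij \cite{KS23}. Step (II) is the content of our first result. List the elements of $E$ in any order, write $T=(T_1,\dots,T_D)$, and let $\tau_L(x)=\max\{-L,\min\{x,L\}\}$.

\begin{theorem}\label{thm:comp}
Fix $K,L\ge1$. Let $T$ be a random element of $\R^E$, adapted to a filtration $(\cF_k)_{0\le k\le D}$, with $\E|T|^2\le KD$. Let $s_k$ be the conditional standard deviation of $\tau_L(T_k)$ given $\cF_{k-1}$. Then
\[
 \E F(T)\ge P\Big(\frac1D\sum_{k=1}^D\E s_k\Big)-o(1),
\]
where the error depends only on $N,p,\beta,K,L$.
\end{theorem}

The conditional means are unrestricted here. They may be of order one, although a bias of order $N^{-(p-1)/2}$ per entry can already change $F$ by a constant. The Lindeberg method therefore cannot be applied to $T$. We apply it to the normalized innovations $Z$ of $T$, and we show that a smoothed gradient of $F$ at $Z$ is asymptotically \emph{parallel} to $Z$. The conditional means are orthogonal to $Z$, so they drop out of the tangent plane inequality for $F$.

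The gradient estimate combines a Hermite expansion with spin flip symmetry. This combination comes from work on disorder chaos \cite{Eld20,Cha23,CKS24}. What we need in addition is the leading term with a polynomially small relative error, and its stability when Gaussians are replaced by martingale differences. For independent disorder, the Lindeberg method was applied to Gibbs averages in \cite{AC16}. The idea that many nearly orthogonal maximizers make lower deviations expensive is in \cite{HS23}.

We now state the main result. For a probability measure $\rho$ on $\R$, write $\mn(\rho)$ for its mean, $\sd(\rho)$ for its standard deviation and $\KL(\rho|\mu)$ for its relative entropy. Let $\cA=\{0\}$ if $p$ is odd and $\cA=(-\infty,0]$ if $p$ is even. Define
\begin{equation}\label{eq:h}
 h(r)=\inf\big\{\KL(\rho|\mu):\ \mn(\rho)\in\cA,\ \sd(\rho)\le r\big\}.
\end{equation}
Put $m_j=\int x^j\dd\mu$.

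\begin{theorem}\label{thm:main}
Let $p\ge3$ and assume \eqref{eq:mu}. In each of the cases \textup{(S), (C), (F)},
\begin{equation}\label{eq:main}
 \lim_{N\to\infty}\binom Np^{-1}\log\PP\big(F(J)\le P(r)\big)=-h(r)
\end{equation}
in the following situations.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu$ is log-concave and $0<r<1$.
\item The support of $\mu$ has at least three points and $r_0<r<1$, where $r_0<1$ depends only on $\mu$ and the parity of $p$.
\end{enumerate}
In both situations, as $\eps\downarrow0$,
\begin{equation}\label{eq:quad}
 h(1-\eps)\sim\frac{2\eps^2}{V},\qquad
 V=\begin{cases}m_4-1,&p\text{ even and }m_3\ge0,\\ m_4-1-m_3^2,&\text{otherwise}.\end{cases}
\end{equation}
\end{theorem}

Thus the rate can be computed without knowing the Parisi measure, and it is the same for both kinds of spins and at all temperatures. Random signs behave differently. Let
\[
 h_{\pm}(r)=\frac{1+m}2\log(1+m)+\frac{1-m}2\log(1-m),\qquad m=\sqrt{1-r^2},
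\]
so that $h_\pm(1-\eps)\sim\eps$.

\begin{theorem}\label{thm:sign}
Let $p\ge4$ be even, let $\mu$ be uniform on $\{\pm1\}$, and let $0<r<1$. In each of the cases \textup{(S), (C), (F)},
\[
 (1-r)\log2\le\liminf_{N\to\infty}L_N(r)\le\limsup_{N\to\infty}L_N(r)\le h_\pm(r).
\]
In case \textup{(F)}, if $P(1)=\beta^2/2$, then $P(r)=r^2\beta^2/2$ and $L_N(r)\to h_\pm(r)$.
\end{theorem}

The condition $P(1)=\beta^2/2$ defines the high temperature phase, and it holds for all small $\beta$ \cite{Tal00}.

\begin{remark}
The Hamiltonian is often written as a sum over \emph{ordered} tuples of distinct indices with i.i.d.\ coefficients. Then $J_e$ is a normalized sum of $p!$ of these coefficients, so it takes at least three values. For that model, Theorem \ref{thm:main}(ii) applies to every centered nondegenerate sub-Gaussian coefficient law, including random signs.
\end{remark}

\begin{remark}
The assumption $p\ge3$ is essential. The expansion in Proposition \ref{pr:gauss} is in powers of $N^{1-p/2}$, and the GOE rate is cubic where \eqref{eq:quad} is quadratic. Some restriction on $r$ is also needed in (ii); see Remark \ref{re:fail}. We do not determine the rate for small $r$ outside the log-concave class. For two-point laws we determine it only in Theorem \ref{thm:sign} and Example \ref{ex:ER}.
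\end{remark}

Section \ref{sec:gen} contains the proof of Theorem \ref{thm:comp}, general bounds on $L_N(r)$, and examples. Theorems \ref{thm:main} and \ref{thm:sign} and the examples are proved in Section \ref{sec:laws}. Two preliminary lemmas are proved in Appendix \ref{app}.

\section{General theory and examples}\label{sec:gen}

We write $\ell=\log N$ and assume that $N$ is large. Constants $C$ do not depend on $N$. The notation $X=\tO(Y)$ means $|X|\le C\ell^CY$.

\subsection{Preliminaries}

The first lemma replaces $F$ by a free energy on a finite set of nearly bounded spins.

\begin{lemma}\label{le:disc}
In each of the three cases, $P$ exists and is continuous and strictly increasing. Moreover, there are a finite set $\Sigma\subset[-\ell,\ell]^N$ and numbers $a,b>0$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Sigma$ is invariant under permutations and sign changes of the coordinates, and $\log|\Sigma|=\tO(N)$.
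\item $a$ is a constant multiple of $(ND)^{-1/2}$. Also $a/b\le C/N$, $b=\tO(N^{(1-p)/2})$ and $a\,\E\max_{x\in\Sigma}|G\cdot x^E|\le C$.
\item The function
\[
 f(z)=\frac ab\log\Big(\frac1{|\Sigma|}\sum_{x\in\Sigma}e^{b\,z\cdot x^E}\Big)
\]
satisfies $f\le F$, and $\E f(sG)\to P(s)$ locally uniformly in $s\ge0$.
\end{enumerate}
\end{lemma}

The second is a consequence of known universality results.

\begin{lemma}\label{le:univ}
If $T$ has i.i.d.\ entries with a fixed compactly supported law $\rho$, and $\mn(\rho)\in\cA$, then $\limsup_N\E F(T)\le P(\sd(\rho))$.
\end{lemma}

We will also use the entropy inequality
\begin{equation}\label{eq:entropy}
 \delta\int x^2\dd\rho\le\KL(\rho|\mu)+\log\int e^{\delta x^2}\dd\mu .
\end{equation}
The sublevel sets of $\KL(\cdot|\mu)$ are weakly compact. By \eqref{eq:entropy}, $\mn$ is continuous and $\sd$ is lower semicontinuous on each of them.

\subsection{Comparison principle for dependent entries}

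Let $\langle\cdot\rangle_u$ denote the average for the Gibbs measure on $\Sigma$ with weights proportional to $e^{b\,u\cdot x^E}$. Then $\nabla f(u)=a\langle x^E\rangle_u$. Fix $s\in[0,L]$ and put $t=1/\ell$. Let $G'$ be a standard Gaussian vector independent of everything else, with expectation $\E'$. For $z\in\R^E$, set
\[
 U(z)=s\big(\sqrt{1-t}\,z+\sqrt t\,G'\big),\qquad \nu_z=\E'\langle\cdot\rangle_{U(z)},
\]
\[
 y(z)=\int x^E\,\nu_z(\dd x),\qquad \bar f(z)=\E'f(U(z)).
\]
Here $\nu_z$ is a probability measure on $\Sigma$. All estimates below are uniform in $s\in[0,L]$.

The following result shows that $y$ is almost linear at a Gaussian point.

\begin{proposition}\label{pr:gauss}
There is a number $c=c(N,s)$ with $0\le acD\le C$ such that
\begin{gather}
 \E|y(G)-cG|^2=\tO(N^{2-p/2}),\label{eq:par}\\
 \E\iint(x^E\cdot\tilde x^E)^2\,\nu_G(\dd x)\nu_G(\dd\tilde x)=\tO(D).\label{eq:over}
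\end{gather}
\end{proposition}

The next result extends this to martingale differences.

\begin{proposition}\label{pr:mart}
Let $Z=(Z_1,\dots,Z_D)$ be adapted to a filtration $(\cF_k)$. Suppose that $\max_k|Z_k|=\tO(1)$ surely, and that
\begin{equation}\label{eq:mom}
 \E[Z_k|\cF_{k-1}]=0,\qquad\E[Z_k^2|\cF_{k-1}]=1,\qquad\E[Z_k^3|\cF_{k-1}]=0 .
\end{equation}
Then $\E|y(Z)-cZ|^2=\tO(N^{2-p/2})$ and $\E\bar f(Z)=\E f(sG)+o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Take $s=D^{-1}\sum_k\E s_k\in[0,L]$. We first construct $Z$, enlarging the filtration by independent randomness at each step.

On $\{s_k\ge t\}$, let
\[
 X_k=\frac{\tau_L(T_k)-\E[\tau_L(T_k)|\cF_{k-1}]}{s_k}.
\]
On $\{s_k<t\}$, let $X_k$ be an independent random sign. Then $X_k$ has conditional mean $0$ and variance $1$, and $|X_k|\le2L/t$.

For every $\kappa\in\R$ there is a law with mean $0$, variance $1$ and third moment $\kappa$ that is carried by the two points $(\kappa\pm\sqrt{\kappa^2+4})/2$. Given $\cF_{k-1}$, sample $W_k$ independently of $(T_k,X_k)$ from this law, with
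\[
 \kappa=-\big((1-t)/t\big)^{3/2}\,\E[X_k^3|\cF_{k-1}].
\]
Then $Z_k=\sqrt{1-t}\,X_k+\sqrt t\,W_k$ satisfies \eqref{eq:mom}, and $|Z_k|=\tO(1)$.

The functions $\tau_L(x)$ and $x-\tau_L(x)$ are both nondecreasing. Hence the conditional covariance of $\tau_L(T_k)$ and $T_k$ is at least $s_k^2$, and so $\E[Z_kT_k|\cF_{k-1}]\ge\sqrt{1-t}\,(s_k-t)$. Since $\E|Z|^2=D$, summing over $k$ gives
\begin{equation}\label{eq:corr}
 \E\,Z\cdot\big(T-s\sqrt{1-t}\,Z\big)\ge-tD .
\end{equation}

Let $U=U(Z)$. By convexity, $F(T)\ge f(T)\ge f(U)+a\langle x^E\rangle_U\cdot(T-U)$. Taking expectations,
\[
 \E F(T)\ge\E\bar f(Z)+a\,\E\,y(Z)\cdot\big(T-s\sqrt{1-t}\,Z\big)-as\sqrt t\;\E\,\langle x^E\rangle_U\cdot G' .
\]
The first term is $P(s)+o(1)$, by Proposition \ref{pr:mart} and Lemma \ref{le:disc}(c). The last term is $O(\sqrt t)$, by Lemma \ref{le:disc}(b). In the middle term we replace $y(Z)$ by $cZ$. By Proposition \ref{pr:mart} and the Cauchy--Schwarz inequality, the error is at most
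\[
 a\cdot\tO(N^{1-p/4})\cdot C\sqrt D=\tO(N^{(2-p)/4})=o(1).
\]
After the replacement, \eqref{eq:corr} bounds the middle term below by $-acDt\ge-Ct$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:gauss}]
For $q\in\{1,2\}$, let $\varphi(x)=(x^E)^{\otimes q}$ and $Y(z)=\langle\varphi\rangle_{sz}$. Let $Y=\sum_{k\ge0}Y_k$ be the decomposition into Hermite polynomials of degree $k$. The map $z\mapsto\int\varphi\,\dd\nu_z$ is the image of $Y$ under the Ornstein--Uhlenbeck semigroup. Therefore
\begin{equation}\label{eq:herm}
 \int\varphi\,\dd\nu_G=\sum_{k\ge0}(1-t)^{k/2}Y_k(G),\qquad
 \E|Y_k(G)|^2=\frac1{k!}\big|\E\nabla^kY(G)\big|^2,
\end{equation}
where tensors carry the Euclidean norm.

Let $x^0,x^1,\dots$ be independent samples from the Gibbs measure at $sz$. For a function $\Psi$ of $x^0,\dots,x^{n-1}$,
\[
 \nabla_z\langle\Psi\rangle_{sz}=bs\Big\langle\Psi\otimes\Big(\sum_{j<n}(x^j)^E-n(x^n)^E\Big)\Big\rangle_{sz}.
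\]
By induction, $(bs)^{-k}\E\nabla^kY(G)$ is a linear combination of tensors
\[
 A=\E\big\langle\varphi(x^0)\otimes(x^{j_1})^E\otimes\dots\otimes(x^{j_k})^E\big\rangle_{sG},
\]
with coefficients whose absolute values sum to at most $2^kk!$.

To bound $A$, let $(x^j)_j$ and $(\tilde x^j)_j$ be independent families of replicas, each with the law $\E\langle\cdot\rangle_{sG}$. For $\sigma\in\{\pm1\}^N$, the vector $(\sigma_eG_e)_e$ is again standard Gaussian. Hence the law of $(\tilde x^j)_j$ does not change if every replica is multiplied coordinatewise by $\sigma$. Taking $\sigma$ uniform and independent, we obtain
\[
 |A|^2=\E\big[Q_0(\sigma)^q\,Q_{j_1}(\sigma)\cdots Q_{j_k}(\sigma)\big],\qquad
 Q_j(\sigma)=\sum_{e\in E}x^j_e\tilde x^j_e\sigma_e .
\]
Given the replicas, $Q_j$ is a polynomial of degree $p$ in $\sigma$ with $L^2$ norm at most $\ell^{2p}\sqrt D$. By hypercontractivity \cite[Theorem 9.21]{OD14}, its $L^n$ norm is at most $n^{p/2}\ell^{2p}\sqrt D$ for every $n\ge1$. H\"older's inequality with $n=k+q$ now yields
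\[
 \E|Y_k(G)|^2\le4^kk!\,(bs)^{2k}\big((k+q)^{p/2}\ell^{2p}\sqrt D\big)^{k+q}.
\]
Since $b^2\sqrt D=\tO(N^{1-p/2})$, there is $\theta=\tO(N^{1-p/2})$ such that
\begin{equation}\label{eq:level}
 \E|Y_k(G)|^2\le\tO(D^{q/2})\,\theta^k,\qquad 0\le k\le\ell^3 .
\end{equation}
The terms with $k>\ell^3$ contribute at most $e^{-\ell^2}\max_\Sigma|\varphi|^2$ to $\E|\int\varphi\,\dd\nu_G|^2$. This is smaller than every negative power of $N$.

For $q=2$, the left side of \eqref{eq:over} is $\E|\int\varphi\,\dd\nu_G|^2$. So \eqref{eq:over} follows by summing \eqref{eq:level}.

Now let $q=1$. Flipping one spin shows that $Y_0=0$. The matrix $\E\nabla Y(G)$ has entries $bs\,\E[\langle x_ex_{e'}\rangle-\langle x_e\rangle\langle x_{e'}\rangle]$. For $e\ne e'$ they vanish, as one sees by flipping a spin in $e\setminus e'$. The diagonal entries are nonnegative, and they are equal by permutation invariance. Thus the term $k=1$ in \eqref{eq:herm} is $cG$ for some $c\ge0$. The terms $k\ge2$ contribute $\tO(\sqrt D\,\theta^2)=\tO(N^{2-p/2})$, which proves \eqref{eq:par}. Finally, $acD=a\,\E\,y(G)\cdot G\le C$ by Lemma \ref{le:disc}(b).
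\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:mart}]
Put $B=bL\ell^p=\tO(N^{(1-p)/2})$, so that $DB^4=\tO(N^{2-p})$. Let $w(z)$ be the Gibbs probability of a fixed $x\in\Sigma$ at $U(z)$. Then $|\partial_k\log w|\le2B$, where $\partial_k=\partial/\partial z_k$. The higher derivatives of $\log w$ are cumulants, and the one of order $j\le4$ is at most $CB^j$ in absolute value. Hence $|\partial_k^jw|\le CB^jw$. Averaging over $G'$ gives
\begin{equation}\label{eq:der}
 |\partial_k\nu_z(x)|\le2B\nu_z(x),\qquad|\partial_k^j\nu_z(x)|\le CB^j\nu_z(x),\quad j\le4 .
\end{equation}

Take $G$ independent of the filtration, and let $Z^k=(Z_1,\dots,Z_k,G_{k+1},\dots,G_D)$. Let $z^k$ be $Z^k$ with its $k$th coordinate set to zero. Given $z^k$, the variables $Z_k$ and $G_k$ have the same first three moments. So when a function is expanded at $z^k$ in the $k$th coordinate, only the fourth order remainders contribute to the difference between its expectations at $Z^k$ and $Z^{k-1}$. We apply this to three functions.

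\smallskip\noindent\emph{The function $|y|^2$.}
For $\phi:\Sigma^2\to\R$, let $\Phi_\phi(z)=\iint\phi\,\dd\nu_z\dd\nu_z$. By \eqref{eq:der}, we have $|\partial_k^4\Phi_\phi|\le CB^4\Phi_{|\phi|}$. Also, changing $z_k$ by $u$ changes $\Phi_{|\phi|}$ by a factor of at most $e^{4B|u|}$. Therefore
\begin{equation}\label{eq:step}
 \big|\E\Phi_\phi(Z^k)-\E\Phi_\phi(Z^{k-1})\big|\le\tO(B^4)\,\E\Phi_{|\phi|}(z^k)\le\tO(B^4)\,\E\Phi_{|\phi|}(Z^{k-1}).
\end{equation}
The last step uses that $G_k$ is independent of $z^k$.

First apply \eqref{eq:step} to $|\phi|$. Since $\tO(DB^4)\to0$, it gives $\E\Phi_{|\phi|}(Z^k)\le2\,\E\Phi_{|\phi|}(G)$ for all $k$. Then sum \eqref{eq:step} over $k$, with $\phi(x,\tilde x)=x^E\cdot\tilde x^E$. For this choice $\Phi_\phi=|y|^2$, and $\E\Phi_{|\phi|}(G)=\tO(\sqrt D)$ by \eqref{eq:over}. We obtain
\begin{equation}\label{eq:y2}
 \E|y(Z)|^2-\E|y(G)|^2=\tO(N^{2-p}\sqrt D)=\tO(N^{2-p/2}).
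\end{equation}

\smallskip\noindent\emph{The function $\psi(z)=y(z)\cdot z$.}
By \eqref{eq:der},
\[
 |\partial_k^4\psi(z)|\le CB^4\max_{x\in\Sigma}|z\cdot x^E|+CB^3\ell^p .
\]
For each $x$, the sum $z^k\cdot x^E$ is sub-Gaussian with variance proxy $\tO(D)$, by Azuma's inequality. Hence $\E\max_\Sigma|z^k\cdot x^E|=\tO(\sqrt{ND})$. Summing the remainders gives
\[
 \E\psi(Z)-\E\psi(G)=\tO\big(DB^4\sqrt{ND}+DB^3\big).
\]
Since $c\le C\sqrt{N/D}$, it follows that
\begin{equation}\label{eq:cross}
 c\,\big(\E\psi(Z)-\E\psi(G)\big)=\tO(N^{3-p})=\tO(N^{2-p/2}).
\end{equation}
As $\E|Z|^2=\E|G|^2$, the first assertion follows from \eqref{eq:y2}, \eqref{eq:cross} and \eqref{eq:par}.

\smallskip\noindent\emph{The function $\bar f$.}
Here $|\partial_k^4\bar f|\le C(a/b)B^4$, so $\E\bar f(Z)-\E\bar f(G)=\tO(N^{1-p})$. Finally, $\E\bar f(G)=\E f(sG)$, because $U(G)$ has the law of $sG$.
\end{proof}

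\subsection{Lower tail probability with general entries}

We relax \eqref{eq:h} by allowing the law of an entry to be random. Define
\[
 h_*(r)=\inf\Big\{\int\KL(\rho|\mu)\,Q(\dd\rho):\ \int\mn\,\dd Q\in\cA,\ \int\sd\,\dd Q\le r\Big\},
\]
where $Q$ ranges over laws of a random probability measure $\rho$ on $\R$. Let $h(r-)=\lim_{r'\uparrow r}h(r')$.

\begin{proposition}\label{pr:bounds}
For every $\mu$ satisfying \eqref{eq:mu} and every $0<r<1$,
\[
 h_*(r)\le\liminf_{N\to\infty}L_N(r)\le\limsup_{N\to\infty}L_N(r)\le h(r-).
\]
\end{proposition}

\begin{proof}
For the first inequality, pass to a subsequence along which $L_N(r)$ tends to a finite limit $\lambda$. Let $T$ have the law of $J$ conditioned on $\{F(J)\le P(r)\}$. Let $\rho_k$ be the conditional law of $T_k$ given $T_1,\dots,T_{k-1}$, and let $Q_N$ be the law of $\rho_k$ when $k$ is uniform in $\{1,\dots,D\}$. The law of $T$ has relative entropy $DL_N(r)$ with respect to $\mu^{\otimes E}$. By the chain rule,
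\begin{equation}\label{eq:chain}
 L_N(r)=\frac1D\sum_{k=1}^D\E\KL(\rho_k|\mu)=\int\KL(\rho|\mu)\,Q_N(\dd\rho).
\end{equation}
It follows that $(Q_N)$ is tight, and by \eqref{eq:entropy} that $\E|T|^2\le KD$ for some $K$. Let $Q$ be a weak limit point. Lower semicontinuity gives $\int\KL(\rho|\mu)\,Q(\dd\rho)\le\lambda$. It remains to check the two constraints.

Let $\sd_L(\rho)$ be the standard deviation of $\tau_L$ under $\rho$. This is a bounded continuous function of $\rho$. Theorem \ref{thm:comp} gives
\[
 P(r)\ge\E F(T)\ge P\Big(\int\sd_L\,\dd Q_N\Big)-o(1).
\]
Since $P$ is continuous and strictly increasing, $\int\sd_L\,\dd Q\le r$. Letting $L\to\infty$ and using Fatou's lemma, we get $\int\sd\,\dd Q\le r$.

Next, $|\mn(\rho)-\int\tau_L\dd\rho|\le L^{-1}\int x^2\dd\rho$, and so $\int\mn\,\dd Q_N\to\int\mn\,\dd Q$. In all three cases, $F(T)\le P(r)$ implies $H_T(x)\le CN$ on $\{\pm1\}^N$. The choice $x=(1,\dots,1)$ gives $D^{-1}\sum_eT_e\le C\sqrt{N/D}$, so $\int\mn\,\dd Q\le0$. For odd $p$, the choice $x=(-1,\dots,-1)$ gives the opposite inequality. Hence $\lambda\ge h_*(r)$.

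For the last inequality of the proposition, take $\rho$ with $\KL(\rho|\mu)<\infty$, $\mn(\rho)\in\cA$ and $\sd(\rho)<r$. We may assume that $\rho$ has compact support. Indeed, conditioning $\rho$ on a large interval changes its entropy, mean and variance by arbitrarily little. If the mean was zero, it can be restored by mixing in a small multiple of $\mu$ conditioned on a fixed bounded interval of the appropriate sign.

We have $F\ge0$, because $H_T$ has average zero on the cube. By Lemma \ref{le:univ} and Markov's inequality, the $\rho^{\otimes E}$-probability of $\{F\le P(r)\}$ is therefore bounded away from zero. By the law of large numbers, this remains true after intersecting with the event
\[
 \Big\{\sum_{e\in E}\log\frac{\dd\rho}{\dd\mu}(T_e)\le D\big(\KL(\rho|\mu)+\eps\big)\Big\},\qquad\eps>0 .
\]
A change of measure gives $\limsup_NL_N(r)\le\KL(\rho|\mu)+\eps$.
\end{proof}

The following examples are verified in Section \ref{sec:laws}.

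\begin{example}\label{ex:sym}
If $\mu$ is symmetric and log-concave, then for every $0<r<1$,
\[
 \lim_{N\to\infty}L_N(r)=\sup_{v\ge0}\Big\{-vr^2-\log\int e^{-vx^2}\mu(\dd x)\Big\}.
\]
For Gaussian entries this is $(r^2-1)/2-\log r$, which behaves like $(1-r)^2$ near $1$. For uniform entries it behaves like $\frac52(1-r)^2$. In the uniform case, the formula gives the volume of the part of a cube of tensors on which $F\le P(r)$, at exponential scale.
\end{example}

\begin{example}\label{ex:ER}
Let $p$ be even and $0<q<1/2$. Let $J_e=(A_e-q)/\sqrt{q(1-q)}$, where $A$ is the adjacency tensor of the Erd\H os--R\'enyi $p$-uniform hypergraph of density $q$. For $r$ close enough to $1$,
\[
 \lim_{N\to\infty}L_N(r)=\kl(u_r):=u_r\log\frac{u_r}q+(1-u_r)\log\frac{1-u_r}{1-q},
\]
where $u_r\in(0,q)$ solves $u_r(1-u_r)=r^2q(1-q)$.
\end{example}

\begin{remark}\label{re:fail}
Without log-concavity, \eqref{eq:main} can fail for small $r$. Consider case (C), with $\mu$ symmetric on three points and $\mu(\{0\})=w>1/3$. Any $\rho\ll\mu$ with $\sd(\rho)\le r$ has an atom of mass at least $1-Cr^2$. Hence $h(r)\ge\log(1/w)-Cr^2\log(1/r)$ for small $r$.

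On the other hand, with probability $w^{(1-\alpha^p+o(1))D}$ all entries vanish except those inside a fixed set of $\lfloor\alpha N\rfloor$ indices. Given this event, $\E F\le\alpha^{(p+1)/2}P(1)+o(1)$ by Lemma \ref{le:univ}. Markov's inequality then gives
\[
 \limsup_{N\to\infty}L_N(r)\le\big(1-r^{2p/(p+1)}\big)\log(1/w),
\]
which is less than $h(r)$ for small $r$. So for this law, shrinking all entries equally is optimal near $r=1$ but not near $r=0$.
\end{remark}

\section{Large deviations for the classical entry laws}\label{sec:laws}

By Proposition \ref{pr:bounds}, formula \eqref{eq:main} holds as soon as $h_*(r)\ge h(r)=h(r-)$.

\subsection{Log-concave laws and laws with at least three values}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $g(m,s)=\inf\{\KL(\rho|\mu):\mn(\rho)=m,\ \sd(\rho)\le s\}$. This function is lower semicontinuous, by the remark after \eqref{eq:entropy}.

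We claim that $g$ is convex. Given two laws, interpolate linearly between their quantile functions. Along this path the mean is affine and the standard deviation is convex. Since $\mu$ is log-concave, $\KL(\cdot|\mu)$ is convex along it as well, by McCann's displacement convexity \cite{McC97}. This proves the claim.

For any $Q$ admissible in the definition of $h_*(r)$, Jensen's inequality gives
\[
 \int\KL(\rho|\mu)\,Q(\dd\rho)\ge\int g(\mn,\sd)\,\dd Q\ge g\Big(\int\mn\,\dd Q,\int\sd\,\dd Q\Big)\ge h(r).
\]
Moreover, $h(r)=\inf_{m\in\cA}g(m,r)$ is convex in $r$. It is finite for $r>0$, since the uniform law on a small centered interval has finite entropy. Hence $h$ is continuous on $(0,\infty)$, and (i) follows.

(ii) Let $\Lambda(u,v)=\log\int e^{ux+vx^2}\dd\mu$, which is finite near the origin. Its Hessian there is
\[
 \Gamma=\begin{pmatrix}1&m_3\\ m_3&m_4-1\end{pmatrix}.
\]
This matrix is positive definite, because $1,x,x^2$ are linearly independent on three points. Let $\Lambda^*$ be the Legendre transform of $\Lambda$, and put $\gamma(m,s)=\Lambda^*(m,m^2+s^2)$ for $s\ge0$. The variational formula for entropy gives
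\begin{equation}\label{eq:gam}
 \KL(\rho|\mu)\ge\gamma\big(\mn(\rho),\sd(\rho)\big).
\end{equation}
For each $(m,s)$ near $(0,1)$, exactly one law with mean $m$ and standard deviation $s$ attains equality. It is proportional to $e^{ux+vx^2}\mu(\dd x)$ for some $u,v$.

The convex function $\Lambda^*$ is smooth near $(0,1)$. At that point its value and gradient vanish and its Hessian is $\Gamma^{-1}$. Let $d=|(m,s-1)|$ and note that $|(m,m^2+s^2-1)|\ge d/3$. Two facts follow. First, $\gamma$ is smooth with positive definite Hessian on a disc around $(0,1)$. Second, outside this disc $\gamma\ge c_0d$ for some $c_0>0$. The tangent plane of $\gamma$ at a point tends to zero, in value and in slope, as the point tends to $(0,1)$. Consequently, at any point close enough to $(0,1)$, the tangent plane lies below $\gamma$ on all of $\R\times[0,\infty)$ and touches it only at that point.

Let $\zeta_r$ minimize $\gamma$ on the convex set $\cA\times[0,r]$. Since $\gamma(\zeta_r)\le\gamma(0,r)\to0$, we have $\zeta_r\to(0,1)$ as $r\uparrow1$. For $r$ near $1$, it follows that $h(r)=\gamma(\zeta_r)$, and that $h(r-)=h(r)$ by continuity of $\gamma$ near $\zeta_r$. Let $\pi_r$ be the tangent plane at $\zeta_r$. By minimality, $\pi_r\ge\gamma(\zeta_r)$ on $\cA\times[0,r]$. For any admissible $Q$, \eqref{eq:gam} now gives
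\begin{equation}\label{eq:tan}
 \int\KL(\rho|\mu)\,Q(\dd\rho)\ge\int\pi_r(\mn,\sd)\,\dd Q=\pi_r\Big(\int\mn\,\dd Q,\int\sd\,\dd Q\Big)\ge h(r).
\end{equation}
This proves (ii).

A log-concave law also falls under (ii), so it suffices to prove \eqref{eq:quad} there. Near $(0,1)$ we have $\gamma(m,s)\sim\frac12\omega^{\mathsf T}\Gamma^{-1}\omega$ with $\omega=(m,2(s-1))$. We minimize this form subject to $\omega_1\in\cA$ and $\omega_2\le-2\eps$. Without the constraint on $\omega_1$, the minimum is $2\eps^2/(m_4-1)$, attained at $\omega_1=-2\eps m_3/(m_4-1)$. If this point is not in $\cA$, the minimum is attained at $\omega_1=0$ and equals $2\eps^2/(m_4-1-m_3^2)$. This is \eqref{eq:quad}.
\end{proof}

\begin{remark}
In situation (ii), the proof also describes the conditioned tensor $T$. Let $\rho^{(r)}$ be the law attaining equality in \eqref{eq:gam} at $\zeta_r$. Equality in \eqref{eq:tan} forces $Q=\delta_{\rho^{(r)}}$, so $Q_N\to\delta_{\rho^{(r)}}$. At each step, couple $\rho_k$ with $\rho^{(r)}$ monotonically. This produces a tensor $T'$ with i.i.d.\ entries of law $\rho^{(r)}$. Using the bound $\E|T|^2\le KD$, we get $D^{-1}\sum_e\E|T_e-T'_e|\to0$.
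\end{remark}

\begin{proof}[Proof of Example \ref{ex:sym}]
The function $g$ is even and convex in $m$, so $h(r)=g(0,r)$. Choose $v>0$ so that the law proportional to $e^{-vx^2}\mu(\dd x)$ has second moment $r^2$. This law is centered, and its entropy is $-vr^2-\Lambda(0,-v)$. By the variational formula for entropy, every centered $\rho$ with $\sd(\rho)\le r$ has entropy at least $-v'r^2-\Lambda(0,-v')$ for all $v'\ge0$. The formula follows. The behavior near $1$ comes from \eqref{eq:quad}, with $m_4=3$ and $m_4=9/5$.
\end{proof}

\subsection{Two-point laws}

\begin{proof}[Proof of Example \ref{ex:ER}]
A law $\rho\ll\mu$ corresponds to an edge density $u$. Its entropy is $\kl(u)$ and its standard deviation is $S(u)=\sqrt{u(1-u)/(q(1-q))}$. Its mean lies in $\cA$ exactly when $u\le q$. Thus $h(r)=\kl(u_r)$, which is continuous in $r$.

Let $\lambda=-\kl'(u_r)/S'(u_r)$. This number is positive and tends to $0$ as $r\uparrow1$. For small $\lambda$, the function $\kl+\lambda S$ is convex on a fixed neighborhood of $q$ and attains its minimum over $[0,1]$ in that neighborhood. The minimum is therefore at the critical point $u_r$. Integrating $\kl+\lambda S\ge\kl(u_r)+\lambda r$ against an admissible $Q$ gives $h_*(r)\ge\kl(u_r)$.
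\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
A law $\rho$ on $\{\pm1\}$ with mean $m$ has $\sd(\rho)=\sqrt{1-m^2}$ and
\begin{equation}\label{eq:series}
 \KL(\rho|\mu)=\sum_{j\ge1}\frac{m^{2j}}{2j(2j-1)}=h_\pm(\sd(\rho)).
\end{equation}
Negative means are allowed because $p$ is even, so $h=h_\pm$. The classical bound on the binary entropy,
\[
 -u\log u-(1-u)\log(1-u)\le2\log2\,\sqrt{u(1-u)},
\]
says that $\KL(\rho|\mu)\ge(1-\sd(\rho))\log2$. Hence $h_*(r)\ge(1-r)\log2$, and the first assertion follows from Proposition \ref{pr:bounds}.

Now consider case (F). Let $W$ have independent coordinates, each a multiple of a random sign or of a standard Gaussian. Jensen's inequality gives, for every fixed $T$,
\begin{equation}\label{eq:ann}
 \E F(T+W)\le F(T)+\frac{\beta^2}{2D}\,\E|W|^2 .
\end{equation}
In particular $P(r)\le r^2\beta^2/2$ and $P(1)\le P(r)+(1-r^2)\beta^2/2$. If $P(1)=\beta^2/2$, both are equalities.

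Let $T$ and $\rho_k$ be as in the proof of Proposition \ref{pr:bounds}. Put $W_k=\mn(\rho_k)\eta_k$, where the $\eta_k$ are i.i.d.\ random signs independent of $T$. In the filtration generated by the pairs $(T_k,\eta_k)$, each coordinate of $T+W$ is bounded by $2$ and has conditional variance exactly $1$. Apply Theorem \ref{thm:comp} to $T+W$, and then apply \eqref{eq:ann} conditionally on $T$. This gives
\[
 \frac{\beta^2}2-o(1)\le\E F(T+W)\le\frac{r^2\beta^2}2+\frac{\beta^2}{2D}\sum_{k=1}^D\E\,\mn(\rho_k)^2 .
\]
So the average of $\E\,\mn(\rho_k)^2$ is at least $1-r^2-o(1)$. The series in \eqref{eq:series} is increasing and convex as a function of $m^2$. By \eqref{eq:chain} and Jensen's inequality, $\liminf_NL_N(r)\ge h_\pm(r)$.
\end{proof}

\appendix
\section{Proofs of the preliminary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{le:disc}]
In cases (C) and (F), let $\Sigma=\{\pm1\}^N$. In case (S), let
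\[
 \Sigma=\{x\in\ell^{-1}\mathbb Z^N:\ |x|^2\le N,\ \|x\|_\infty\le\ell\},
\]
so that $|\Sigma|\le(2\ell^2+1)^N$. In case (F), take $a=\beta(ND)^{-1/2}$ and $b=\beta\sqrt{N/D}$; then $f=F$. In cases (S) and (C), take $a=(ND)^{-1/2}$ and $b=\ell\sqrt{N/D}$; then
\begin{equation}\label{eq:soft}
 0\le\frac1N\max_\Sigma H_z-f(z)\le\frac{\log|\Sigma|}{N\ell}=o(1).
\end{equation}
The maximum of $H_z$ on the sphere is nonnegative, so by homogeneity it equals the maximum on the ball. Hence $f\le F$.

Let $g_{i_1\dots i_p}$ be i.i.d.\ standard Gaussians, and put
\[
 \widetilde H(x)=\sqrt{\frac N{p!\,D}}\sum_{i_1,\dots,i_p=1}^Ng_{i_1\dots i_p}x_{i_1}\cdots x_{i_p}=H_G(x)+H'(x).
\]
Here $H'$ collects the terms with a repeated index and is independent of $G$. Up to a factor $1+o(1)$, $\widetilde H$ is the usual pure $p$-spin Hamiltonian. Its expected free energy on the cube converges at every temperature \cite{Pan14}, and hence so does its ground state energy. Its expected ground state energy on the sphere converges by \cite{CS17}.

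Let $M=\max_{|x|^2=N}|\widetilde H(x)|$. Standard Gaussian estimates give $\E M^2\le CN^2$. Jensen's inequality then gives the last bound in (b). For $x\in\Sigma$, the variance of $H'(x)$ is at most $CN^{-1}\sum_ix_i^4\le C\ell^2$. Therefore
\begin{equation}\label{eq:diag}
 \E\max_\Sigma|H'|=\tO(\sqrt N).
\end{equation}
In cases (C) and (F), it follows that $\E F(sG)$ and $\E f(sG)$ converge to the same limit.

In case (S), rotation invariance shows that with probability $1-o(1)$, $\widetilde H$ has a maximizer $x^*$ on the sphere with $\|x^*\|_\infty\le\ell$. Rounding its coordinates toward zero gives $x\in\Sigma$ with $|x-x^*|\le\sqrt N/\ell$. By polarization, $|\widetilde H(x)-\widetilde H(x^*)|\le CM/\ell$. Together with \eqref{eq:diag} and Jensen's inequality, this gives
\[
 \E\max_{|x|^2=N}\widetilde H-o(N)\le\E\max_\Sigma H_G\le\E\max_{|x|^2=N}H_G\le\E\max_{|x|^2=N}\widetilde H .
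\]
By \eqref{eq:soft}, $\E F(sG)$ and $\E f(sG)$ again have the same limit.

The functions $s\mapsto\E f(sG)$ are uniformly Lipschitz by (b), so the convergence is locally uniform. The limit $P$ is convex and $P(0)=0$. It is positive for $s>0$: this is clear in cases (S) and (C), and in case (F) we have $P(s)=s^2\beta^2/2$ for small $s$ \cite{Tal00}. Hence $P$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:univ}]
We first remove the mean. Suppose that $p$ is even, let $|x|^2=N$, and put $u=N^{-1/2}\sum_ix_i$. For $j\ge2$ we have $|\sum_ix_i^j|\le N^{j/2}$. Newton's identities therefore give
\[
 p!\sum_{e\in E}x_e\ge N^{p/2}\big(u^p-C(1+|u|^{p-2})\big)\ge-CN^{p/2}.
\]
So adding a fixed nonpositive constant to all entries increases $F$ by at most $O(N^{-1/2})$. We may thus assume that $\mn(\rho)=0$.

In cases (C) and (F), $F=f+o(1)$ uniformly, and $|\partial_k^3f|\le Cab^2$. Since $Dab^2=\tO(\sqrt{N/D})\to0$, the usual Lindeberg argument \cite{CH06,Cha05} gives $\E F(T)\to P(\sd(\rho))$.

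In case (S), we use the following consequence of the main theorem of Sawhney and Sellke \cite{SS24}. Consider a symmetric tensor whose entries are independent up to symmetry and centered, with the same variances as in the Gaussian pure $p$-spin model and with uniformly bounded moments of order $2p+1$. Then its expected ground state energy on the sphere differs from the Gaussian one by $o(N)$. This applies, after rescaling, to $H_T+\sd(\rho)H'$ with $H'$ independent of $T$. By Jensen's inequality, adding $\sd(\rho)H'$ can only increase the expected maximum. The lemma follows.
\end{proof}

\begin{thebibliography}{CGKLM26}

\bibitem[AC16]{AC16} A. Auffinger and W.-K. Chen, \emph{Universality of chaos and ultrametricity in mixed $p$-spin models}, Comm. Pure Appl. Math. \textbf{69} (2016).

\bibitem[BAG97]{BAG97} G. Ben Arous and A. Guionnet, \emph{Large deviations for Wigner's law and Voiculescu's non-commutative entropy}, Probab. Theory Related Fields \textbf{108} (1997).

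\bibitem[CH06]{CH06} P. Carmona and Y. Hu, \emph{Universality in Sherrington--Kirkpatrick's spin glass model}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42} (2006).

\bibitem[Cha05]{Cha05} S. Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213.

\bibitem[Cha23]{Cha23} S. Chatterjee, \emph{Spin glass phase at zero temperature in the Edwards--Anderson model}, arXiv:2301.04112.

\bibitem[CGKLM26]{CGKLM26} H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine and J.-C. Mourrat, \emph{One-sided large deviations for the ground-state energy of spin glasses}, arXiv:2603.06368.

\bibitem[CKS24]{CKS24} W.-K. Chen, H. Kim and A. Sen, \emph{Disorder chaos in short-range, diluted, and L\'evy spin glasses}, arXiv:2404.09409.

\bibitem[CLS26]{CLS26} W.-K. Chen, T.-L. Lu and A. Sen, \emph{Universality of annealed complexity in the spherical pure $p$-spin model}, arXiv:2610.23701.

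\bibitem[CS17]{CS17} W.-K. Chen and A. Sen, \emph{Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models}, Comm. Math. Phys. \textbf{350} (2017).

\bibitem[CDG23]{CDG23} N. A. Cook, R. Ducatez and A. Guionnet, \emph{Full large deviation principles for the largest eigenvalue of sub-Gaussian Wigner matrices}, arXiv:2302.14823.

\bibitem[DM06]{DM06} D. S. Dean and S. N. Majumdar, \emph{Large deviations of extreme eigenvalues of random matrices}, Phys. Rev. Lett. \textbf{97} (2006), 160201.

\bibitem[Eld20]{Eld20} R. Eldan, \emph{A simple approach to chaos for $p$-spin models}, arXiv:2004.14885.

\bibitem[GH20]{GH20} A. Guionnet and J. Husson, \emph{Large deviations for the largest eigenvalue of Rademacher matrices}, Ann. Probab. \textbf{48} (2020).

\bibitem[HS23]{HS23} B. Huang and M. Sellke, \emph{A constructive proof of the spherical Parisi formula}, arXiv:2311.15495.

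\bibitem[KS23]{KS23} G. Kozma and W. Samotij, \emph{Lower tails via relative entropy}, Ann. Probab. \textbf{51} (2023).

\bibitem[MS14]{MS14} S. N. Majumdar and G. Schehr, \emph{Top eigenvalue of a random matrix: large deviations and third order phase transition}, J. Stat. Mech. (2014), P01012.

\bibitem[McC97]{McC97} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997).

\bibitem[OD14]{OD14} R. O'Donnell, \emph{Analysis of Boolean functions}, Cambridge University Press, 2014.

\bibitem[Pan14]{Pan14} D. Panchenko, \emph{The Parisi formula for mixed $p$-spin models}, Ann. Probab. \textbf{42} (2014).

\bibitem[SS24]{SS24} M. Sawhney and M. Sellke, \emph{Free energy universality of spherical spin glasses}, arXiv:2408.13701.

\bibitem[Tal00]{Tal00} M. Talagrand, \emph{Rigorous low-temperature results for the mean field $p$-spins interaction model}, Probab. Theory Related Fields \textbf{117} (2000).

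\bibitem[WZ26]{WZ26} S. Wang and Q. Zeng, \emph{Lower tail large deviations of the extreme eigenvalue of $\beta$-ensembles}, arXiv:2611.41242.

\end{thebibliography}

\end{document}
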